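# A one-page proof that permutation entropy equals Kolmogorov–Sinai entropy for countably piecewise monotone maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutjahr and Keller proved that permutation entropy equals Kolmogorov–Sinai entropy for a one-dimensional map that has a countable partition of finite entropy into intervals of monotonicity. Their proof controls returns of orbits by constructing Rokhlin towers out of intervals. We give a one-page proof that needs no estimate on returns. The order of an orbit segment is determined by its itinerary, the orders inside short blocks, and the position of a single point relative to each block. The first two come from a fixed partition of finite entropy, and the third costs arbitrarily little entropy per step. The proof uses neither compactness nor aperiodicity.

## 1. The theorem

Let $\Omega\subseteq\mathbb R$ be a Borel set, $\mu$ a Borel probability measure on $\Omega$, and $T:\Omega\to\Omega$ a measurable map preserving $\mu$. Write $x_i=T^ix$.

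An *interval* means the intersection of $\Omega$ with an interval of $\mathbb R$, possibly a single point. Of two disjoint nonempty intervals, one lies entirely to the left of the other. *Monotone* means nondecreasing or nonincreasing. No continuity is assumed.

We identify a finite or countable measurable partition $A$ with the random variable that sends $x$ to its cell $A(x)$. Its Shannon entropy is $H(A)$. The *itinerary* of length $n$ is
$$A^{(n)}(x)=\big(A(x_0),\dots,A(x_{n-1})\big).$$
The entropy rate of $A$ and the *Kolmogorov–Sinai entropy* of $T$ are
$$h(T,A)=\lim_{n\to\infty}\frac{H(A^{(n)})}{n},\qquad h(T)=\sup_{H(A)<\infty}h(T,A).$$

Put $s_{ij}(x)=\operatorname{sgn}(x_i-x_j)\in\{-1,0,1\}$. The *ordinal pattern* of length $n$ and the *permutation entropy* are
$$O_n=(s_{ij})_{0\le i<j<n},\qquad h^{PE}(T)=\liminf_{n\to\infty}\frac{H(O_n)}{n}.$$

**Theorem.** *Let $M$ be a finite or countable partition of $\Omega$ into intervals, on each of which $T$ is monotone. If $H(M)<\infty$, then*
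$$\lim_{n\to\infty}\frac{H(O_n)}{n}=h(T).$$
*In particular, $h^{PE}(T)=h(T)$.*

This contains the main theorem of Gutjahr and Keller [3, Theorem 2], which also assumes that $\Omega$ is compact and that $T$ is aperiodic, meaning that its periodic points form a null set. For aperiodic $T$ and $i<j$, the set $\{x_i=x_j\}=T^{-i}\{x:T^{j-i}x=x\}$ is null. So $O_n$ agrees up to null sets with their partition of $\Omega$ according to the permutation that sorts $x_0,\dots,x_{n-1}$.

## 2. Previous work and what is new

Permutation entropy was introduced by Bandt and Pompe [1]. Bandt, G. Keller and Pompe [2] proved that it equals $h(T)$ for interval maps with finitely many continuous monotone branches. Gutjahr and K. Keller [3] removed continuity and allowed countably many branches with $H(M)<\infty$. They also sketched how to remove aperiodicity by decomposing the measure.

Their later paper [4] gives general sufficient conditions for $h^{PE}\le h$ and another proof of $h^{PE}\ge h$; see also the thesis [5]. Recently, Maga and Szepessy [8] showed that the hypothesis $H(M)<\infty$ cannot be dropped. They constructed an aperiodic, countably piecewise monotone map with $h(T)=0$ and $H(O_n)/n\to\infty$.

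The difficult inequality is $h^{PE}\le h$. The proof in [3] bounds the number of patterns compatible with an itinerary by $2^r$, where $r$ counts the earlier visits to the last cell of that itinerary. Most of the work then goes into finding a refinement of $M$ for which $r/n$ is small on average. This requires:

- the Rokhlin lemma for noninvertible maps;
- approximating the base of the tower by intervals;
- restoring the disjointness of the levels and splitting them into intervals;
- estimating the entropy, the lost measure and the return frequencies of the resulting partition.

To my knowledge, the later treatments also rest on estimates of return frequencies.

**The new ingredient is the block argument in Step 2 below, which replaces all of this.** It needs no towers, ergodic theorem, ergodic decomposition, recurrence theorem or analysis of periodic points.

The other ideas have precedents, and we prove what we use of them. The backward recursion in Step 1 underlies [3, Lemma 2] and is familiar from kneading theory. Words of short ordinal patterns were used by Keller and Sinn [6], and Keller, Unakafov and Unakafova [7] proposed comparing them with long patterns. Step 3 is the standard counting proof of the easy inequality, which goes back to [2].

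Section 4 is an optional supplement. It shows that the number of patterns compatible with an itinerary is in fact at most quadratic in $n$.

## 3. Proof of the theorem

We use two textbook facts.

**(E1)** If $Y$ is almost surely a function of $(Z,R)$, and $R$ takes at most $N$ values, then $H(Y)\le H(Z)+\log N$.

**(E2)** $h(T)$ is the supremum of $h(T,Q)$ over finite partitions $Q$ into intervals.

Fact (E2) is the usual approximation theorem for entropy [9, Chapter 4]. Indeed, let $Q_k$ be obtained by cutting $\Omega$ at the first $k$ rationals in some enumeration. These partitions increase and generate the Borel sets. So whenever $H(A)<\infty$ we have $H(A\mid Q_k)\to0$, while $h(T,A)\le h(T,Q_k)+H(A\mid Q_k)$.

### Step 1. The itinerary and the comparisons with $x_n$ determine the pattern

The set $\{x_i=x_j\}$ is contained in its preimage $\{x_{i+1}=x_{j+1}\}$, which has the same measure. Hence almost every $x$ satisfies
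$$x_i=x_j\iff x_{i+1}=x_{j+1}\qquad\text{for all } i,j\ge0. \tag{1}$$
We consider only such $x$. Put $\varepsilon_i=1$ if $T$ is nondecreasing on the interval $M(x_i)$, and $\varepsilon_i=-1$ otherwise.

Suppose we know $M^{(n)}(x)$, and let $i<j<n$. If $M(x_i)\ne M(x_j)$, the order of these two intervals gives $s_{ij}$. If $M(x_i)=M(x_j)$, monotonicity and (1) give
$$s_{ij}=\varepsilon_j\,s_{i+1,j+1}. \tag{2}$$
By downward induction on $j$, starting from $j=n$, the pattern $O_n$ is therefore determined by $M^{(n)}$ and the comparisons $s_{in}$ for $0\le i<n$.

### Step 2. The comparisons with $x_n$ are cheap

Fix $m\ge1$ and let $A=(M,O_m)$. Since $O_m$ takes finitely many values, $H(A)<\infty$. Thus $h(T,A)\le h(T)$.

Cover $x_0,\dots,x_{n-1}$ by the blocks
$$(x_{bm},\dots,x_{bm+m-1}),\qquad 0\le b<\lceil n/m\rceil .$$
The last block may extend beyond $x_{n-1}$. Block $b$ has pattern $O_m(x_{bm})$, which is recorded in $A^{(n)}(x)$ because $bm<n$.

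Let $v_1<\dots<v_p$ be the distinct values in block $b$, so $p\le m$. They cut the line into the $2p+1$ sets
$$(-\infty,v_1),\ \{v_1\},\ (v_1,v_2),\ \dots,\ \{v_p\},\ (v_p,\infty).$$
Let $R_b\in\{1,\dots,2m+1\}$ be the position in this list of the set containing $x_n$. The pattern of the block tells us which entries equal $v_1$, which equal $v_2$, and so on. Together with $R_b$, it therefore determines the comparison of $x_n$ with every entry of the block.

So $A^{(n)}$ and the numbers $R_b$ determine $M^{(n)}$ and all $s_{in}$ with $i<n$. By Step 1 they determine $O_n$, and (E1) gives
$$H(O_n)\le H(A^{(n)})+\lceil n/m\rceil\log(2m+1).$$
Divide by $n$ and let $n\to\infty$:
$$\limsup_{n\to\infty}\frac{H(O_n)}n\le h(T,A)+\frac{\log(2m+1)}m\le h(T)+\frac{\log(2m+1)}m .$$
Letting $m\to\infty$ gives $\limsup_n H(O_n)/n\le h(T)$.

### Step 3. The reverse inequality

Let $Q$ be a partition into $q$ intervals, numbered from left to right. Let $N_a\in\{0,\dots,n\}$ be the number of indices $i<n$ for which $x_i$ lies in the $a$-th interval.

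Sort $x_0,\dots,x_{n-1}$ using $O_n$. The first $N_1$ entries lie in the first interval, the next $N_2$ in the second, and so on. Thus $O_n$ and $(N_1,\dots,N_q)$ determine $Q^{(n)}$, and (E1) gives
$$H(Q^{(n)})\le H(O_n)+q\log(n+1). \tag{3}$$
Hence $h(T,Q)\le\liminf_n H(O_n)/n$. By (E2), $h(T)\le\liminf_n H(O_n)/n$. Together with Step 2, this proves the theorem. $\blacksquare$

**Remark on ties.** When periodic points have positive measure, many authors define the pattern as the sorting permutation with ties broken by time index. The theorem holds for that convention too. That permutation is a function of $O_n$, so the upper bound applies, and Step 3 uses only a sorting permutation.

## 4. Supplement: at most $(n+1)^2$ patterns per itinerary

This section is not needed for the theorem. It shows that slightly more combinatorics gives a logarithmic error term.

**Proposition.** *Let $T$ be monotone on each interval of a finite or countable interval partition $M$. On the points that satisfy (1) and have a given itinerary $M^{(n)}$, the pattern $O_n$ takes at most $(n+1)^2$ values. Consequently, for every invariant probability measure,*
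$$H(O_n)\le H(M^{(n)})+2\log(n+1).$$

*Proof.* The itinerary fixes the signs $\sigma_i=\varepsilon_i\varepsilon_{i+1}\cdots\varepsilon_{n-1}$ for $0\le i<n$. Define
$$r_+(x)=\sum_{i:\ \sigma_i=1}s_{in}(x),\qquad r_-(x)=\sum_{i:\ \sigma_i=-1}s_{in}(x).$$
These sums have $n_+$ and $n_-$ terms, where $n_++n_-=n$. So the pair $(r_+,r_-)$ takes at most $(2n_++1)(2n_-+1)\le(n+1)^2$ values. By Step 1, it suffices to show that this pair determines every $s_{in}$.

Let $x$ and $y$ satisfy (1), have the given itinerary, and have the same $r_+$ and $r_-$. Put
$$\delta_{ij}=\operatorname{sgn}\big(s_{ij}(x)-s_{ij}(y)\big).$$

*Claim.* If $i<j<n$ and $\delta_{in}=-\delta_{jn}\neq0$, then $l=i+n-j$ satisfies
$$i<l<n,\qquad \delta_{ln}=\sigma_j\delta_{in},\qquad \sigma_l=\sigma_i\sigma_j. \tag{4}$$

To prove the claim, exchange $x$ and $y$ if necessary so that $\delta_{in}=1$. Then $x_i\ge x_n\ge x_j$ and $y_i\le y_n\le y_j$, with at least one inequality strict. Hence $\delta_{ij}=1=\delta_{in}$.

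Whenever $a<b<n$ and $\delta_{ab}\ne0$, we have $M(x_a)=M(x_b)$, since otherwise the common itinerary would decide the comparison. Then $\varepsilon_a=\varepsilon_b$, and (2) gives $\delta_{a+1,b+1}=\varepsilon_b\delta_{ab}$. Applying this $n-j$ times, starting at $(i,j)$, gives $\delta_{ln}=\sigma_j\delta_{ij}$ and $\varepsilon_i\cdots\varepsilon_{l-1}=\sigma_j$. This proves (4).

Now let $D_\pm=\{i<n:\sigma_i=\pm1,\ \delta_{in}\ne0\}$. Since $r_\pm(x)=r_\pm(y)$, each of these two sets is either empty or contains indices with both signs of $\delta_{in}$.

Suppose $D_+\ne\emptyset$. Take the largest index of each sign in $D_+$, and call these two indices $i<j$. By (4), $l\in D_+$ has the same sign as $i$ and is larger than $i$, a contradiction. So $D_+=\emptyset$.

If $D_-\ne\emptyset$, apply (4) to two of its indices with opposite signs. This produces an element of $D_+$, again a contradiction. Thus every $\delta_{in}$ vanishes, which proves the counting bound. The entropy bound follows from (E1). $\blacksquare$

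If $M$ is finite, the proposition and (3) with $Q=M$ give
$$H(O_n)=H(M^{(n)})+O(\log n),$$
uniformly over all invariant probability measures.
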